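\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\sL{{\mathscr L}}
\newcommand\mm{{\mathfrak m}}
\newcommand\del{\partial}
\newcommand\minus{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ResArr}{ResArr}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Entire families of hypergeometric functions]
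{Entire families of hypergeometric functions for projective toric curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Berkesch Zamaere,
Forsg{\aa}rd, and Matusevich on how the $A$-hypergeometric functions of a
projective monomial curve depend on their parameters. We construct $\vol(A)$
solutions that are entire in the parameters and form a basis except at the
rank jumps, where one of them vanishes and its two parametric derivatives
take its place.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give an elementary proof of the main results
of Berkesch Zamaere, Forsg{\aa}rd, and Matusevich~\cite{BFM16}, recalled below
as Theorems~\ref{thm:main} and~\ref{thm:finite}. These describe the
hypergeometric functions of a projective monomial curve as functions of the
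parameter $\beta\in\CC^2$. We deduce both from one stronger statement,
Theorem~\ref{thm:basis}, which exhibits a basis of solutions for every
parameter at once.

The dimension of the solution space of an $A$-hypergeometric system is
generically a normalized volume~\cite{GKZ,adolphson}, but Sturmfels and
Takayama~\cite{ST} found a curve for which it jumps. The jumps were determined
for projective curves in~\cite{CDD} (see also~\cite[Section~4.2]{SST}), and in
general in~\cite{MMW,berkesch}. To follow the solutions themselves,
\cite{BFM16} combines the results of~\cite{CDD} with the meromorphic
continuation of Euler--Mellin integrals and with series obtained from
Gr\"obner deformations and standard pairs. The sequel~\cite{BFM18} extends the
series method to general $A$, one stratum of parameters at a time. These
integrals and series degenerate along infinitely many lines in $\CC^2$, and
much of~\cite{BFM16} is devoted to controlling the degenerations.

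We use instead Taylor series at a nonsingular point, where no such degeneration
occurs. Their coefficients are governed by the semigroup ring $S=\CC[\NN A]$,
on which $R=\CC[\beta_1,\beta_2]$ acts by twisted Euler operators. The key step
is an isomorphism of $R$-modules
\begin{equation}
\label{eqn:key}
S\cong J\oplus R^{\vol(A)-1},
\end{equation}
where $J$ is the ideal of a finite subset of $\CC^2$. The projections onto the
summands are the solutions we want. The proof uses only textbook algebra and
complex analysis. In particular, the rank formula of~\cite{CDD} is recovered
along the way and not assumed.

Several ingredients come from earlier work. The twisted operators belong to
Dwork's theory, see~\cite{DL,batyrev,adolphson}. The closest precedent for our
method is due to Borisov and Horja, who treat a variant of the system that has
no rank jumps. The Taylor expansion and estimate in Section~\ref{sec:taylor}
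follow~\cite[Theorem~3.7]{BH}, to which we add uniformity in $\beta$, and the
leading term argument in Proposition~\ref{prop:structure} is that
of~\cite[Proposition~5.5]{BH}. Matusevich, Miller, and Walther proposed to
study solutions through the module over the parameter ring obtained by
restricting to a nonsingular point~\cite[Remark~2.8]{MMW}. Comparing $S$ with a
larger Cohen--Macaulay ring is a familiar way to compute
ranks~\cite{berkesch}, and parametric differentiation is classical,
see~\cite[Section~3]{BFM16}. To our knowledge, the
decomposition~\eqref{eqn:key} and Theorem~\ref{thm:basis} are new.

Let $\NN=\{0,1,2,\dots\}$. Fix integers $0=k_1<k_2<\dots<k_n=k$ with greatest
common divisor $1$, and let
\[
A=(a_{ij})=\begin{bmatrix}1&1&\cdots&1\\ k_1&k_2&\cdots&k_n\end{bmatrix}.
\]
This matrix has columns $a_1,\dots,a_n$ and normalized volume $\vol(A)=k$. Put
$\del_j=\del/\del x_j$ and $E_i=\sum_j a_{ij}x_j\del_j$. The
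\emph{$A$-hypergeometric system} $H_A(\beta)$ consists of the equations
\[
\del^u\varphi=\del^v\varphi\quad(u,v\in\NN^n,\ Au=Av),
\qquad
E_i\varphi=\beta_i\varphi\quad(i=1,2).
\]
Let $U$ be the set of $x\in\CC^n$ for which $\sum_j x_jz^{k_j}$ has $k$
distinct nonzero roots. It is the complement of the singular locus, denoted
$\Sigma_A$ in~\cite{BFM16}. Fix an arbitrary point $y\in U$, and let
$\widetilde U$ be the universal cover of $U$ based at $y$. We write
$\Sol(\beta)$ for the space of germs at $y$ of holomorphic solutions of
$H_A(\beta)$. The set of \emph{rank-jumping} parameters is
\[
\cE_A=\{\beta\in\CC^2\mid\dim\Sol(\beta)>k\}.
\]

\begin{definition}
\label{def:lines}
Let $G=\sum_j\NN k_j$ and $G'=\sum_j\NN(k-k_j)$. The \emph{resonant lines} are
\[
\{\beta_2=\kappa\}\quad\text{and}\quad\{k\beta_1-\beta_2=\kappa'\},
\qquad\kappa,\kappa'\in\ZZ,
\]
and $\ResArr(A)$ is their union. Such a line is \emph{polar} if $\kappa\in G$,
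respectively $\kappa'\in G'$.\footnote{These are the lines that carry the poles
of the Euler--Mellin integrals, as in the proof of~\cite[Theorem~4.2]{BFM16}.
The labels of the two semigroups are interchanged in display (2.4) of the arXiv
version of that article.}
\end{definition}

Let $B\subseteq\CC^2$ be a point, a line, or an open set. A \emph{family over
$B$} is a holomorphic function $\Phi$ on $\widetilde U\times B$ such that
$\Phi(\,\cdot\,,\beta)$ solves $H_A(\beta)$ for each $\beta\in B$. Its germ in
$\Sol(\beta)$ is denoted by $\Phi(\beta)$. We say that \emph{the solutions are
locally analytic on $U\times B$} if there are $k$ families over $B$ that are
linearly independent at every $\beta\in B$, and thus form a basis of
$\Sol(\beta)$ whenever $\beta\notin\cE_A$. This is the sense in which the
phrase is used in~\cite[Theorem~6.1 and Section~7]{BFM16}. A solution
$\varphi\in\Sol(\alpha)$ is \emph{deformable along} a line $L\ni\alpha$ if
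$\varphi=\Phi(\alpha)$ for some family $\Phi$ over $L$.

\begin{theorem}[{\cite[Theorem~1.2]{BFM16}}]
\label{thm:main}
Let $A$ be as above.
\begin{enumerate}
\item The solutions are locally analytic on $U\times(\CC^2\minus\ResArr(A))$.
\item They are locally analytic on $U\times L$ for each line
  $L\subseteq\ResArr(A)$.
\item Suppose that two distinct lines $L_1,L_2\subseteq\ResArr(A)$ meet at
  $\alpha$.
  \begin{enumerate}
  \item All elements of $\Sol(\alpha)$ are deformable along both lines exactly
    when $\alpha\notin\cE_A$.
  \item For $\alpha\in\cE_A$, there is a decomposition
    $\Sol(\alpha)=V_0\oplus V_1\oplus V_2$ with $\dim V_0=k-1$ and
    $\dim V_1=\dim V_2=1$. Here $V_0$ is the set of solutions deformable along
    both lines, while for $i=1,2$, the nonzero elements of $V_i$ are deformable
    along $L_i$ only.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{BFM16}}]
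\label{thm:finite}
There is a finite union $\sL$ of polar lines, containing each resonant line
that meets $\cE_A$, such that Theorem~\ref{thm:main} holds with $\sL$ in place
of $\ResArr(A)$.
\end{theorem}

Both theorems are consequences of the following result.

\begin{theorem}
\label{thm:basis}
The set $\cE_A$ is finite, and there are families $\Phi_1,\dots,\Phi_k$ over
$\CC^2$ with the following properties.
\begin{enumerate}
\item If $\alpha\notin\cE_A$, then $\Phi_1(\alpha),\dots,\Phi_k(\alpha)$ is a
  basis of $\Sol(\alpha)$.
\item If $\alpha\in\cE_A$, then $\Phi_1(\alpha)=0$, and $\Sol(\alpha)$ has the
  basis
  \[
  \frac{\del\Phi_1}{\del\beta_1}(\alpha),\quad
  \frac{\del\Phi_1}{\del\beta_2}(\alpha),\quad
  \Phi_2(\alpha),\ \dots,\ \Phi_k(\alpha).
  \]
\end{enumerate}
\end{theorem}

It also follows that $\sL$ need contain no lines other than the resonant lines
through $\cE_A$. This point was left open in~\cite[Section~7]{BFM16}.

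\subsection*{Outline}
Section~\ref{sec:module} establishes~\eqref{eqn:key}. Section~\ref{sec:taylor}
identifies solutions with $R$-linear maps on $S$. The three theorems are proved
in Section~\ref{sec:proofs}, which ends with an example.

\section{The semigroup ring as a module over the parameters}
\label{sec:module}

In this section, we prove~\eqref{eqn:key} by embedding $S$ with finite
codimension in a free $R$-module.

For $m\in\ZZ^2$, let $t^m$ be the monomial $s^{m_1}z^{m_2}$, to which we assign
the degree $m_1$. Set
\[
Q=\{m\in\ZZ^2\mid m_2\in G\text{ and }km_1-m_2\in G'\}
\qquad\text{and}\qquad
\cH=Q\minus\NN A.
\]
Let $S\subseteq T$ be the $\NN$-graded rings spanned over $\CC$ by the $t^m$
with $m\in\NN A$ and $m\in Q$, respectively. The base point $y$ determines the
polynomial $f(z)=\sum_jy_jz^{k_j}$ and the elements
$F_i=\sum_ja_{ij}y_jt^{a_j}$ of $S_1$. Explicitly,
\[
F_1=sf(z)\qquad\text{and}\qquad F_2=szf'(z).
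\]
The involution $m\mapsto(m_1,km_1-m_2)$ replaces $k_j$ by $k-k_j$, exchanges
$G$ and $G'$, and replaces $f(z)$ by $z^kf(1/z)$. It preserves our hypotheses,
up to reversing the order of the columns, and is the symmetry invoked in the
next two proofs.

\begin{lemma}
\label{lem:finite}
The set $\cH$ is finite.
\end{lemma}
\begin{proof}
Let $m\in\cH$. Since $m_2\in G$, we can write $m=Au$ with $u\in\ZZ^n$ and
$u_j\geq0$ for $j>1$. Using the relations $ka_j=(k-k_j)a_1+k_ja_n$, we may
arrange that also $u_j<k$ for $1<j<n$. As $m\notin\NN A$, we have $u_1<0$, so
\[
0\leq km_1-m_2=\sum_{j<n}(k-k_j)u_j<nk^2.
\]
By symmetry, $0\leq m_2<nk^2$.
\end{proof}

\begin{lemma}
\label{lem:free}
There are homogeneous elements $e_1=1,e_2,\dots,e_k$ of $T$ such that the
products $F_1^\mu F_2^\nu e_i$, for $\mu,\nu\in\NN$ and $1\leq i\leq k$, form a
$\CC$-basis of $T$.
\end{lemma}
\begin{proof}
We first check that $F_1,F_2$ is a regular sequence in the domain $T$. Suppose
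that $F_2p=F_1q$ with $p,q\in T_d$. The roots of $f$ are simple and nonzero, so
$f$ and $zf'$ are coprime. Hence $p/F_1=s^{d-1}h(z)$ for a polynomial $h$.
Because $f(0)\neq0$, the geometric series expresses $1/f$ as a power series
with exponents in $G$. The exponents of $h=s^{-d}p/f$ therefore lie in $G$.
Thus every monomial $t^m$ of $p/F_1$ has $m_2\in G$, and by symmetry it has
$km_1-m_2\in G'$. This shows that $p\in F_1T$, as required.

It follows that the Hilbert series of $T/(F_1,F_2)$ is
\[
P(\tau)=(1-\tau)^2\sum_{d\geq0}(\dim T_d)\,\tau^d.
\]
The semigroups $G$ and $G'$ each have greatest common divisor $1$, and hence
finite complement in $\NN$. So $\dim T_d-kd$ is constant for large $d$, and $P$
is a polynomial with $P(1)=k$. Choose homogeneous $e_1=1,e_2,\dots,e_k\in T$
whose classes form a basis of $T/(F_1,F_2)$. By induction on the degree, the
products $F_1^\mu F_2^\nu e_i$ span $T$. The number of them in degree $d$ is
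the coefficient of $\tau^d$ in $P(\tau)/(1-\tau)^2$. This is $\dim T_d$, so
they form a basis.
\end{proof}

Let $\theta_1=s\,\del/\del s$ and $\theta_2=z\,\del/\del z$. The \emph{twisted
Euler operators} are $\delta_i=\theta_i+F_i$, that is,
\begin{equation}
\label{eqn:delta}
\delta_i\,t^m=m_i\,t^m+\sum_{j=1}^na_{ij}y_j\,t^{m+a_j}
\qquad(i=1,2).
\end{equation}
They preserve $S$ and $T$, and they commute because
$\theta_1(F_2)=\theta_2(F_1)$. We make $S$ and $T$ into modules over
$R=\CC[\beta_1,\beta_2]$ by letting $\beta_i$ act as $\delta_i$. Write
$\mm_\alpha\subseteq R$ for the maximal ideal of a point $\alpha\in\CC^2$, and
$J\subseteq R$ for the ideal of polynomials that vanish on $\cH$.

\begin{proposition}
\label{prop:structure}
There is an $R$-basis $e_1',\dots,e_k'$ of $T$ such that
\[
S=Je_1'\oplus Re_2'\oplus\dots\oplus Re_k'.
\]
\end{proposition}
\begin{proof}
The element $\delta_1^\mu\delta_2^\nu e_i$ equals $F_1^\mu F_2^\nu e_i$ plus
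terms of lower degree. By Lemma~\ref{lem:free}, $e_1,\dots,e_k$ is therefore an
$R$-basis of $T$.

The quotient $T/S$ has the finite $\CC$-basis $\{t^\alpha\mid\alpha\in\cH\}$.
When it is ordered by degree, \eqref{eqn:delta} shows that $\delta_i$ is
triangular with diagonal entries $\alpha_i$. The joint eigenvalues
$\alpha\in\cH$ are distinct, so the commuting operators $\delta_1,\delta_2$ are
simultaneously diagonalizable on $T/S$. By the Chinese remainder theorem,
\[
T/S\cong\bigoplus_{\alpha\in\cH}R/\mm_\alpha\cong R/J.
\]
Thus $S$ is the kernel of an $R$-linear surjection $\pi\colon T\to R/J$.

Since $e_1=1$ lies in $S$, there is $w\in Re_2+\dots+Re_k$ with $\pi(w)=1$. Put
$e_1'=e_1+w$. For $i\geq2$, put $e_i'=e_i-g_ie_1'$, where $g_i\in R$ lifts
$\pi(e_i)$. This is again an $R$-basis of $T$. It satisfies $\pi(e_1')=1$ and
$\pi(e_i')=0$ for $i\geq2$, which gives the stated description of $S=\ker\pi$.
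\end{proof}

\section{Taylor series solutions at a nonsingular point}
\label{sec:taylor}

In this section, we show that the $R$-module $S$ determines the solutions of
$H_A(\beta)$ together with their dependence on $\beta$. Let $B$ be either
$\CC^2$ or a point of $\CC^2$. The holomorphic functions on $B$ form an
$R$-module $\cO(B)$, which equals $R/\mm_\alpha$ when $B=\{\alpha\}$.

\begin{proposition}
\label{prop:taylor}
The rule
\begin{equation}
\label{eqn:rule}
c(t^{Au})=(\del^u\Phi)(y,\,\cdot\,)\qquad(u\in\NN^n)
\end{equation}
defines a linear bijection between families $\Phi$ over $B$ and $R$-linear maps
$c\colon S\to\cO(B)$. Every element of $\Sol(\alpha)$ extends to
$\widetilde U$, so that $\Sol(\alpha)\cong\Hom_R(S,R/\mm_\alpha)$ for all
$\alpha\in\CC^2$.
\end{proposition}
\begin{proof}
Consider a formal series $\Phi=\sum_{u\in\NN^n}c_u\,(x-y)^u/u!$ with
$c_u\in\cO(B)$. It satisfies $\del^u\Phi=\del^v\Phi$ whenever $Au=Av$ if and
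only if $c_u$ depends only on $Au$, that is, $c_u=c(t^{Au})$ for a $\CC$-linear
map $c\colon S\to\cO(B)$. In that case, \eqref{eqn:delta} and the identity
$\del^uE_i=(E_i+(Au)_i)\del^u$ give
\[
\del^u(E_i-\beta_i)\Phi\,\big|_{x=y}=c(\delta_i\,t^{Au})-\beta_i\,c(t^{Au}).
\]
So formal solutions correspond to $R$-linear maps $c$. It remains to prove that
each formal solution converges and extends to $\widetilde U\times B$.

Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a
polynomial, or of the coordinates of a vector. By Lemmas~\ref{lem:finite}
and~\ref{lem:free}, we have $S_d=T_d$ and $T_{d+1}=F_1T_d+F_2T_d$ for all large
$d$. Hence there are $d_0\in\NN$ and $C>0$ such that, for $d=d_0$, each
monomial of $S_{d+1}$ can be written as
\begin{equation}
\label{eqn:division}
t^m=F_1p_1+F_2p_2
\qquad\text{with } p_1,p_2\in S_d\text{ and }\|p_1\|+\|p_2\|\leq C.
\end{equation}
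Since $S$ is generated in degree one, multiplying by monomials
yields~\eqref{eqn:division} for all $d\geq d_0$, with the same $C$.

Fix a compact set $K\subseteq B$ and a bound $b$ for $|\beta_1|$ and
$|\beta_2|$ on $K$. Let $M_d$ be the maximum on $K$ of the functions
$|c(t^m)|$ with $t^m\in S_d$. As $F_i=\delta_i-\theta_i$, applying $c$
to~\eqref{eqn:division} gives
\[
c(t^m)=\sum_{i=1}^2\big(\beta_i\,c(p_i)-c(\theta_ip_i)\big).
\]
Since $\|\theta_ip_i\|\leq kd\,\|p_i\|$, we obtain $M_{d+1}\leq C(kd+b)M_d$ for
$d\geq d_0$. For $\beta\in K$, the multinomial theorem shows that $\Phi$ is
dominated by $\sum_dM_d\|x-y\|^d/d!$. By the ratio test, $\Phi$ converges
locally uniformly, and so is holomorphic, on
\[
\{x\mid\|x-y\|<1/(kC)\}\times B.
\]

The radius $1/(kC)$ depends only on the base point. Moreover, the surjective
linear map $S_{d_0}\oplus S_{d_0}\to S_{d_0+1}$ given by
$(p_1,p_2)\mapsto F_1p_1+F_2p_2$ varies continuously with $y$. By Cramer's
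rule, one choice of $d_0$ and $C$ serves for all base points near $y$. As
$y\in U$ was arbitrary, there is a single positive radius that serves at all
points of any given path in $U$. Finitely many re-expansions thus continue
$\Phi$ along the path, holomorphically in $x$ and $\beta\in B$. The monodromy
theorem completes the proof.
\end{proof}

\section{Parametric derivatives and rank jumps}
\label{sec:proofs}

In this section, we read off Theorem~\ref{thm:basis} from the two preceding
propositions, and then restrict to lines to obtain Theorems~\ref{thm:main}
and~\ref{thm:finite}.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Identify $S$ with $J\oplus R^{k-1}$ by Proposition~\ref{prop:structure}, and
let $c_1,\dots,c_k\colon S\to R\subseteq\cO(\CC^2)$ be the coordinate
projections. By Proposition~\ref{prop:taylor}, they define families
$\Phi_1,\dots,\Phi_k$ over $\CC^2$, and for each $\alpha\in\CC^2$,
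\[
\Sol(\alpha)\cong\Hom_R(J,R/\mm_\alpha)\oplus\Hom_R(R^{k-1},R/\mm_\alpha).
\]
The solutions $\Phi_2(\alpha),\dots,\Phi_k(\alpha)$ form a basis of the second
summand. The first summand is the dual of the vector space $J/\mm_\alpha J$,
which can be computed after localizing at $\mm_\alpha$.

If $\alpha\notin\cH$, then $J$ localizes to the unit ideal. The first summand
then has as a basis the single functional $g\mapsto g(\alpha)$, which
corresponds to $\Phi_1(\alpha)$.

If $\alpha\in\cH$, then $\Phi_1(\alpha)=0$ because $c_1$ takes values in $J$.
Since $\cH$ is finite, $J$ localizes to the maximal ideal, so
$J/\mm_\alpha J=\mm_\alpha/\mm_\alpha^2$. The first summand then has as a basis
the two functionals $g\mapsto(\del g/\del\beta_i)(\alpha)$.
Differentiating~\eqref{eqn:rule} with respect to $\beta_i$ shows that the
corresponding solutions are $(\del\Phi_1/\del\beta_i)(\alpha)$.

Comparing dimensions in the two cases, we find that
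\begin{equation}
\label{eqn:EA}
\cE_A=\cH,
\end{equation}
which is finite by Lemma~\ref{lem:finite}.
\end{proof}

For $\gamma\in\CC^2$, write
$\nabla_\gamma=\gamma_1\,\del/\del\beta_1+\gamma_2\,\del/\del\beta_2$.

\begin{corollary}
\label{cor:lines}
Let $L\subseteq\CC^2$ be any line, with direction vector $\gamma$, and let
$\alpha\in L$. The solutions are locally analytic on $U\times L$. If
$\alpha\notin\cE_A$, then all elements of $\Sol(\alpha)$ are deformable along
$L$. If $\alpha\in\cE_A$, then those deformable along $L$ form the span of
$\nabla_\gamma\Phi_1(\alpha),\Phi_2(\alpha),\dots,\Phi_k(\alpha)$.
\end{corollary}
\begin{proof}
Let $h$ be a polynomial function on $L$ with simple zeros at the points of
$L\cap\cE_A$ and no other zeros. Since $\Phi_1$ vanishes at these points,
$\Psi=\Phi_1/h$ extends holomorphically to $\widetilde U\times L$. At each
$\beta\in L\cap\cE_A$, its value is a nonzero multiple of
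$\nabla_\gamma\Phi_1(\beta)$. By Theorem~\ref{thm:basis},
$\Psi,\Phi_2,\dots,\Phi_k$ are families over $L$ that are linearly independent
at every point of $L$.

It remains to show that $\varphi\in\Sol(\alpha)$ is deformable along $L$ if and
only if it lies in the span of
$\Psi(\alpha),\Phi_2(\alpha),\dots,\Phi_k(\alpha)$. An element of this span is
deformed by keeping its coefficients constant. Conversely, let
$\varphi=\Phi(\alpha)$ for a family $\Phi$ over $L$, or merely for a germ of
one at $(y,\alpha)$. For $\beta\in L\minus\{\alpha\}$ near $\alpha$, we have
$\dim\Sol(\beta)=k$, so the $k+1$ solutions
$\Phi(\beta),\Psi(\beta),\Phi_2(\beta),\dots,\Phi_k(\beta)$ are linearly
dependent. Equivalently, all minors of size $k+1$ in the matrix of their Taylor
coefficients at $y$ vanish. By continuity, the same is true at $\beta=\alpha$.
The last $k$ of these solutions are independent there, so $\varphi$ lies in
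their span.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}]
We show that Theorem~\ref{thm:main} holds with $\ResArr(A)$ replaced by any
closed union of lines that contains $\cE_A$. Part (1) follows from
Theorem~\ref{thm:basis}(1). Part (2), and part (3) for $\alpha\notin\cE_A$,
follow from Corollary~\ref{cor:lines}.

Now let $\alpha\in\cE_A$, let $\gamma$ and $\gamma'$ be direction vectors of
$L_1$ and $L_2$, and set
\[
V_0=\CC\,\Phi_2(\alpha)\oplus\dots\oplus\CC\,\Phi_k(\alpha),\qquad
V_1=\CC\,\nabla_{\gamma}\Phi_1(\alpha),\qquad
V_2=\CC\,\nabla_{\gamma'}\Phi_1(\alpha).
\]
Since $\gamma,\gamma'$ is a basis of $\CC^2$, Theorem~\ref{thm:basis}(2) gives
$\Sol(\alpha)=V_0\oplus V_1\oplus V_2$, with summands of the required
dimensions. By Corollary~\ref{cor:lines}, the solutions deformable along $L_i$
form $V_0\oplus V_i$, and no nonzero element of $V_i$ is deformable along a
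line other than $L_i$. This proves (3b) and the rest of (3a).

By~\eqref{eqn:EA}, $\cE_A$ is a finite subset of $Q\subseteq\ZZ^2$. So it is
contained in $\ResArr(A)$, and Theorem~\ref{thm:main} follows. For
Theorem~\ref{thm:finite}, let $\sL$ be the union of the finitely many resonant
lines that meet $\cE_A$. It contains $\cE_A$, and its lines are polar by the
definition of $Q$.
\end{proof}

\begin{example}
\label{ex:0134}
Consider the matrix
$A=\left[\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right]$
of~\cite{ST}. Here $G=G'=\NN$, and the only point of $\cH$ is $\alpha=(1,2)$.
The space $\Sol(\alpha)$ contains the Laurent polynomials
\[
\varphi=p\,\frac{x_2^2}{x_1}+q\,\frac{x_3^2}{x_4}\qquad(p,q\in\CC).
\]
To find the lines along which $\varphi$ is deformable, write
$\varphi\in\nabla_\gamma\Phi_1(\alpha)+V_0$, and let $c\colon S\to\CC$ be the
corresponding functional. Let $r\in R$ be the coefficient of $e_1'$ in
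$t^\alpha\in T$. Then $r(\alpha)\neq0$, because $t^\alpha\notin S$. From
$F_it^\alpha=(\delta_i-\alpha_i)t^\alpha$ we get
$c(F_it^\alpha)=r(\alpha)\gamma_i$. The vectors $\alpha+a_1,\dots,\alpha+a_4$
are $2a_2$, $a_1+a_3$, $a_2+a_4$, and $2a_3$, so~\eqref{eqn:rule} gives
\[
r(\alpha)\,\gamma=\sum_{j=1}^4y_j\,c(t^{\alpha+a_j})\,a_j=2(pa_1+qa_4).
\]
By Corollary~\ref{cor:lines}, a nonzero $\varphi$ is deformable along exactly
one line, namely $\alpha+\CC(pa_1+qa_4)$. For $q=0$ or $p=0$, this is one of
the two resonant lines through $\alpha$, and we recover the picture
in~\cite[Examples~5.2 and~7.2]{BFM16}.
\end{example}

\end{document}
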